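\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\title[Computing without collection]
{Computing in unipotent groups and\\ central extensions without collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collection is the usual method of multiplying in a unipotent group given by a
presentation. We show that no collection strategy runs in polynomial time, and
give another method that does when the characteristic is zero or large. A second
method multiplies in central extensions in small characteristic. It also computes
the Schur multiplier of an arbitrary permutation group in deterministic polynomial
time.
\end{abstract}

\maketitle

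\section{Introduction}\label{S-intro}
An \emph{FC presentation} describes a unipotent algebraic group by $N$
one-parameter families of generators, together with rules for merging and
exchanging them. Cohen, Haller and Murray \cite{CHM} introduced these
presentations as an analogue of PC presentations, and adapted collection to them.
They obtained sharp polynomial bounds for the maximal unipotent subgroups of split
reductive groups. For other unipotent groups they gave no bound, and their timings
show that the cost of collection can grow very quickly.

The same difficulty is familiar for nilpotent groups \cite{LS90}. Polynomial bounds
are known for fixed class \cite{MMNV}. Deep Thought \cite{LS98,CE} writes out the
multiplication polynomials, which can have exponentially many terms. The best
general bounds known to us, due to H\"ofling \cite{Hof} and to Newman and Niemeyer
\cite{NN}, are quasipolynomial, because the exponent grows with the derived length.
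In this paper, we prove:

\begin{Thm}\label{T-main}
Let $U$ be given by a consistent FC presentation of dimension $N$ over a field $\F$
of characteristic $p\ge0$. Let $D\ge2$ be a given bound on the degrees of its Hall
polynomials. Put $\kappa=1$ if $p=0$, and $\kappa=\lceil\log_pD\rceil$ otherwise.
Then, for every commutative $\F$-algebra $\E$, elements of $U(\E)$ can be
multiplied and inverted with $(ND)^{O(\kappa)}$ operations, including
preprocessing. If $p=0$ and the presentation is split, then $N^{O(1)}$ operations
suffice once the presentation has been read.
\end{Thm}
\noindent The bound is polynomial in characteristic zero, and whenever
$p\ge D^\delta$ for a fixed $\delta>0$. No matrix representation is needed, and the
class is unrestricted. The theorem cannot be proved by finding a better collection
strategy:

\begin{Thm}\label{T-lower}
Over every field, the unitriangular groups have weighted FC presentations, with
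$D\le N$, for which every collection strategy needs $N^{\Omega(\log N)}$ steps to
multiply two generic elements.
\end{Thm}

In small characteristic we treat central extensions, by a method that does not
require nilpotency:

\begin{Thm}\label{T-schur}
There is a deterministic polynomial-time algorithm which, given generators of a
permutation group $G$, computes the Schur multiplier of $G$. Multiplication in a
Schur covering group of $G$, or in any central extension specified by adding tails
to a presentation of $G$, also takes polynomial time. The same holds for groups of
unitriangular $d\times d$ matrices over a field of order $p^e$, in time polynomial
in $p$ and the length of the input.
\end{Thm}
\noindent Practical algorithms for the multiplier are due to Holt \cite{Holt} for
permutation groups and to Eick and Nickel \cite{EN} for polycyclic groups. Both use
collection in a central extension, and we know of no earlier polynomial bound, even
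for $2$-groups. Our proof does not use the classification of finite simple groups.

We do not obtain polynomial-time multiplication for all unipotent groups, or all
finite $p$-groups, when $p$ is small and fixed. Section~\ref{S-open} describes what
is missing.

Section~\ref{S-pres} fixes notation. The cost of collection is determined in
Section~\ref{S-coll}, and Theorem~\ref{T-main} is proved in Section~\ref{S-mult}.
In Section~\ref{S-comm}, we show how to shorten a product of commutators without
knowing in which central extension it lies. This leads to the proof of
Theorem~\ref{T-schur} in Section~\ref{S-cent}.

\section{Presentations and programs}\label{S-pres}
Throughout, $\E$ is a commutative unital algebra over the field $\F$. We write
$a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. All implied constants are absolute.

An FC presentation has generators $x_r(a)$, for $1\le r\le N$ and $a\in\E$, and
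relations
\begin{align}
 x_r(a)x_r(b)&=x_r(a+b)\prod_{t>r}x_t(f_{rt}(a,b)),\label{E-merge}\\
 x_s(b)x_r(a)&=x_r(a)x_s(b)\prod_{t>s}x_t(h_{rst}(a,b))\qquad(r<s),\label{E-swap}
\end{align}
where $f_{rt}$ and $h_{rst}$ are polynomials over $\F$. The last product in each
relation is its \emph{tail}. We always take the generators to be normalised so that
$x_r(0)=1$, and we omit the redundant relations for inverses. The presentation is
\emph{split} if every $f_{rt}$ is zero. It is \emph{consistent} if, for every $\E$,
each element of the group $U(\E)$ that it defines equals exactly one
\emph{collected word} $x_1(a_1)\cdots x_N(a_N)$. We assume consistency, and
identify $U(\E)$ with $\E^N$. The terms with subscript at least $r$ generate a
subgroup $U_r$, and these subgroups form a central series \cite[Section~2]{CHM}.

The coordinates $F_r(a,b)$ of a product are the \emph{Hall polynomials}. They
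satisfy $F(a,0)=a$ and $F(0,b)=b$. Since the series is central,
\begin{equation}\label{E-tri}
 F_r(a,b)-a_r-b_r\ \text{ involves only coordinates with subscript less than $r$.}
\end{equation}
The polynomials $f_{rt}$ and $h_{rst}$ are specialisations of $F_t$. So they have
degree at most $D$ and are divisible by $ab$. For an ideal $J$ of $\E$, the set
$U(J)=J^N$ is the kernel of $U(\E)\to U(\E/J)$.

The presentation is \emph{weighted} by integers $1\le w_1\le\dots\le w_N=c$ if each
monomial $a^ib^j$ of $h_{rst}$ has $iw_r+jw_s\le w_t$, and each monomial $a^ib^j$
of $f_{rt}$ has $(i+j)w_r\le w_t$. Collection then shows that $F_t$ has weighted
degree at most $w_t$, so the Hall polynomials have degree at most $c$.

A \emph{program} is a fixed sequence of additions, subtractions and multiplications
applied to its inputs and to constants from $\F$. It can be run in any $\E$.

\section{The cost of collection}\label{S-coll}
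A \emph{step} replaces the left side of \eqref{E-merge} or \eqref{E-swap} by the
right side, anywhere in a word, and deletes the terms with coefficient zero. A step
using \eqref{E-swap} is an \emph{exchange}. A collection strategy is any rule for
choosing steps. We first record an upper bound, which follows the idea of
\cite{Hof,NN}.

\begin{Prop}\label{P-upper}
For a weighted presentation with $c\ge2$, the product of two collected words can be
collected in $N^{O(\log c)}$ steps.
\end{Prop}
\begin{proof}
Let $C(w)$ be the largest number of steps needed to absorb one term of weight at
least $w$ into a collected word on its left. Move the term to its place and merge
it, in at most $N$ steps. All the tails produced have weight at least $2w$. So the
terms of weight less than $2w$ to its right are still in order.

Now work from left to right. Absorb each term of weight at least $2w$ in $C(2w)$
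steps. Move each lighter term past the heavy terms already collected, which leaves
at most $N^2$ heavy terms to be absorbed again. Hence
$C(w)\le O(N^3)(C(2w)+1)$, and $C(w)=0$ for $w>c$.
\end{proof}

For the lower bound, let $U$ be the group of upper unitriangular $n\times n$
matrices, so that $N=n(n-1)/2$. Let $V_w$ be the space of matrices supported on the
$w$th superdiagonal. Choose a basis of each $V_w$, and list these bases as
$X_1,\dots,X_N$ in order of increasing $w$. Put $x_r(a)=1+aX_r$, and $w_r=w$ if
$X_r\in V_w$. In characteristic zero we can use $\exp(aX_r)$ instead, and obtain a
split presentation.

Multiplying each $V_w$ by $\lambda^w$ is an automorphism of $U$. So $f_{rt}$ and
$h_{rst}$ are weighted homogeneous of degree $w_t$, and the presentation is
weighted with $c=n-1$. If the tail of a relation is $\prod_t x_t(u_t(a,b))$, its
\emph{component of weight $w$} is
\[
 \sum_{w_t=w}u_t(a,b)X_t .
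\]
This polynomial has at most $w+1$ monomials. We call the subspace of $V_w$ spanned
by its coefficients a \emph{tail space}.

The tail spaces in $V_w$ depend only on the bases of $V_1,\dots,V_{w-1}$. Indeed,
only relations between generators of weight less than $w$ contribute. The component
is the $w$th superdiagonal of the matrix that remains when the terms of weight less
than $w$ are removed from the tail.

\begin{Lem}\label{L-basis}
If $n$ is large enough, the bases can be chosen so that, for all $w\le\sqrt n$:
\begin{enumerate}
\item every nonzero vector of a tail space in $V_w$ has at least $n/10$ nonzero
coordinates; and
\item no two distinct basis elements of $V_w$ commute.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose the bases in order, and put $d=n-w=\dim V_w$. If $\F$ is infinite, a generic
basis satisfies (2). It also makes all maximal minors of each tail space nonzero,
so that a nonzero vector of that space has at most $w$ zero coordinates.

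If $|\F|=q$, choose a uniformly random basis. The coordinates of a fixed nonzero
vector are then uniform among nonzero vectors. At most
$2^{0.544d}q^{d/8}\le q^{0.67d}$ vectors have fewer than $d/8$ nonzero coordinates,
and $d/8\ge n/10$. So (1) fails with probability at most $2N^2q^{w+1-0.33d}$.

For independent uniform $X,Y\in V_w$, with entries $x_i,y_i$, the entries of
$XY-YX$ are the determinants $x_iy_{i+w}-y_ix_{i+w}$. At least $n/4$ of them involve
disjoint sets of variables, and each vanishes with probability at most $5/8$. Since
$d$ independent uniform vectors form a basis with probability greater than $1/4$,
condition (2) fails with probability at most $4n^2(5/8)^{n/4}$. Both failure
probabilities tend to zero, uniformly in $q$.
\end{proof}

Condition (1) says that certain submatrices have full rank, so it persists over
every extension field of $\F$. The next result therefore allows indeterminate
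coefficients, as in symbolic collection. It implies Theorem~\ref{T-lower}, and it
matches Proposition~\ref{P-upper} up to the constant in the exponent.

\begin{Thm}
Choose the bases as in Lemma~\ref{L-basis}, with $n$ large. Take two collected words
over an extension field of $\F$ whose coordinates of weight $1$ are all nonzero.
Every sequence of steps that collects their product has length at least
$(n/30)^{\frac12\log_2n}$.
\end{Thm}
\begin{proof}
Let $w\le\sqrt n$ be a power of $2$, and let $S_w$ be the number of exchanges
between two terms of weight $w$. At each stage, read off the subscripts of the terms
of weight $w$ from left to right. For this sequence, put
\[
 \Phi=2(\text{number of strictly increasing adjacent pairs})-(\text{length}).
\]
Initially $\Phi\ge-2$, and finally $\Phi\le n-3$. A step can change the sequence in
three ways.

First, it can exchange two adjacent entries. This creates one increasing pair and
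destroys at most two, so $\Phi$ falls by at most $2$.

Second, it can merge two equal adjacent entries. If one survives, then $\Phi$ rises
by $1$. If both disappear, then the length falls by $2$, while the number of
increasing pairs falls by at most $1$ because $u<s<v$ implies $u<v$. So $\Phi$ does
not fall.

Third, a relation between lighter terms can insert an increasing run of length
$L>0$. Then $\Phi$ rises by at least $2(L-2)-L=L-4$, and $L\ge n/10$ by
Lemma~\ref{L-basis}(1).

For $w=1$, the initial value of $\Phi$ is $2n-6$, so $S_1\ge(n-3)/2$. Now let
$w\ge2$. An exchange of two terms $x_s(b)$ and $x_r(a)$ of weight $w/2$ has a tail
whose component of weight $w$ is $ab(X_sX_r-X_rX_s)$. This is nonzero by
Lemma~\ref{L-basis}(2), so the exchange inserts a run. Hence
\[
 2S_w+n\ge(n/10-4)S_{w/2}.
\]
By induction, $S_w\ge(n/30)S_{w/2}$ for large $n$. Now take $w$ as large as
possible.
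\end{proof}

\section{Multiplication in unipotent groups}\label{S-mult}
We move one factor along a line, and recover the product from its derivatives. In
characteristic zero, the resulting differential equation is essentially that of Wei
and Norman \cite{WN}. In characteristic $p$ we need Hasse derivatives of higher
order, and we compute them recursively.

An \emph{$e$-program} is a program that multiplies correctly in $U(J)$ whenever $J$
is an ideal of a commutative $\F$-algebra with $J^{e+1}=0$. Coordinatewise addition
is a $1$-program.

\subsection{Multiplying by an infinitesimal element}
\begin{Lem}\label{L-jet}
Suppose that we have an $e$-program of length $L$. Then we can construct programs of
length $O(N^4D^2L)$ which, whenever $J^{e+1}=0$, compute
\begin{enumerate}
\item $\eta z$, for $\eta\in U(J)$ and arbitrary $z\in U(\E)$; and
\item $z'z^{-1}$, for $z,z'\in U(\E)$ congruent modulo $J$.
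\end{enumerate}
\end{Lem}
\begin{proof}
For (1), we move $\eta$ through $z=\prod_r x_r(z_r)$ one term at a time. Suppose that
the element standing in front of $x_r(z_r)$ is
$\prod_{s\ge r}x_s(\delta_s)\in U_r(J)$. By \eqref{E-merge} and \eqref{E-swap},
\[
 \Big(\prod_{s\ge r}x_s(\delta_s)\Big)x_r(z_r)
   =x_r(\delta_r+z_r)\,\theta_r\theta_{r+1}\cdots\theta_N,
\]
where
\[
 \theta_r=\prod_{t>r}x_t(f_{rt}(\delta_r,z_r)),\qquad
 \theta_s=x_s(\delta_s)\prod_{t>s}x_t(h_{rst}(z_r,\delta_s))\quad(s>r).
\]
Each $\theta_s$ is a collected word in $U_{r+1}(J)$, so the $e$-program multiplies
them. Their product is the element standing in front of $x_{r+1}(z_{r+1})$. In all,
we use at most $N^2$ calls of the $e$-program, and evaluate at most $N^3$
polynomials in two variables of degree at most $D$.

For (2), we solve $\eta z=z'$, knowing that $\eta\in U(J)$. By \eqref{E-tri},
$\eta_r$ is $z'_r$ minus the $r$th coordinate of
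$(\eta_1,\dots,\eta_{r-1},0,\dots,0)z$. So $N$ applications of (1) suffice.
\end{proof}

\subsection{Recovering the product}
Write $F=\sum_mF^{(m)}$, where $F^{(m)}(a,b)$ is homogeneous of degree $m$ in $a$.

\begin{Lem}\label{L-int}
Let $1\le e<q\le D$. Suppose that, for each $m$ with $1\le m<q$, there is a $k$ with
$1\le k\le e$ and $\binom mk\ne0$ in $\F$. From an $e$-program of length $L$ we can
construct a program of length $O(N^4D^7L)$ for $\sum_{m<q}F^{(m)}$. It is a
$q$-program, and it computes $F$ exactly if $q=D$.
\end{Lem}
\begin{proof}
Let $a,b\in U(\E)$. Put $a(t)=(ta_1,\dots,ta_N)$ and
\[
 z(t)=a(t)\,b=\sum_mF^{(m)}(a,b)\,t^m .
\]
We work in $\E'=\E[t,\ep]/(t^q,\ep^{e+1})$ with $J=(\ep)$. An operation in $\E'$
costs $O(D^4)$ operations in $\E$. By Lemma~\ref{L-jet}(2), we can compute
$\eta=a(t+\ep)a(t)^{-1}\in U(J)$. Associativity gives
\[
 z(t+\ep)=\eta\,z(t).
\]

We know that $F^{(0)}(a,b)=b$. Suppose that $1\le m<q$ and that $z(t)$ is known
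modulo $t^m$. Applying Lemma~\ref{L-jet}(1) to $\eta$ and the truncation of $z(t)$
gives $z(t+\ep)$ modulo $t^m$. Take $k$ as in the hypothesis. The coefficient of
$t^{m-k}\ep^k$ in $z(t+\ep)$ is now known, and it equals $\binom mkF^{(m)}(a,b)$. So
we obtain $F^{(m)}(a,b)$ on multiplying by a constant. The bound on the length
follows.

Every omitted monomial has degree at least $q\ge2$ in $a$. Since $F(a,0)=a$, it also
involves $b$, so its total degree exceeds $q$. This proves the last two claims.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{T-main}]
If $p=0$, apply Lemma~\ref{L-int} once, with $e=k=1$ and $q=D$. If $p>0$, its
hypothesis holds for $e=p^j$ and $e<q\le p^{j+1}$. Indeed, the largest power $k$ of
$p$ dividing $m$ is at most $e$, and $\binom mk\ne0$ by Lucas' theorem. So $\kappa$
applications lead from the $1$-program to a program for $F$. Its length is
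$(ND)^{O(\kappa)}$, and it is constructed within the same bound. By \eqref{E-tri},
an inverse can be found with $N$ multiplications.
\end{proof}

\subsection{Removing the dependence on the degree}
Without weights, $D$ need not be small. For split presentations in characteristic
zero, we avoid it by passing to the Lie algebra. The Mal'cev and Lazard
correspondences \cite[Chapter~10]{Khu} have been used for computation in
\cite{AL,CGV}. We only add the observation that the Baker--Campbell--Hausdorff
series need never be expanded, so that the whole process is polynomial. This
completes the proof of Theorem~\ref{T-main}.

\begin{Prop}\label{P-lie}
For a split presentation in characteristic zero, multiplication and inversion take
$N^{O(1)}$ operations, given the values $h_{rst}(1,1)$. For a group of order $p^N$
and class less than $p$, given by a consistent PC presentation on $N$ generators,
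they take time polynomial in $N$ and $\log p$.
\end{Prop}
\begin{proof}
Let $L$ be the associated Lie algebra or Lie ring. Its class is at most $c$, where
$c=N$ in the first case and $c=\min(N,p-1)$ in the second. Write $*$ for the group
product on $L$. The polynomial $Z(t)=(tX)*Y$ has degree at most $c$ and constant
term $Y$. The formula for the derivative of the exponential map
\cite[Sections~2.14--2.15]{Var} gives
\[
 Z'(t)=\sum_{j<c}\frac{B_j}{j!}\,(\ad Z(t))^j(X),\qquad\text{where}\quad
 \frac{u}{e^u-1}=\sum_j\frac{B_j}{j!}u^j .
\]
This determines each coefficient of $Z$ from the preceding ones, and no prime
greater than $c$ occurs in a denominator. So $X*Y$ can be computed with $O(c^4)$ Lie
operations.

Let $g_r$ be $x_r(1)$ or the $r$th PC generator, and put $X_r=\log g_r$. Let $L_r$ be
spanned by $X_r,\dots,X_N$. Suppose that the structure constants of $L_{r+1}$ are
known. We can then find the logarithm of any collected word in the later generators
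with $N$ products. Conjugation by $g_r$ induces the linear map $\varphi$ of $L_{r+1}$
with $\varphi(X_s)=\log(g_s^{g_r})$, and $[X_s,X_r]=(\log\varphi)(X_s)$. In the
finite case we also record the relation $pX_r=\log(g_r^p)$, and compute with
coefficients modulo $p^N$. This gives $L_r$ at polynomial cost.

Finally, to convert $Z\in L_r$ to a collected word, read off its coefficient $a_r$ at
$X_r$ and continue with $(-a_rX_r)*Z\in L_{r+1}$.
\end{proof}

\section{Products of commutators}\label{S-comm}
From now on, $G$ is a finite group with a chain of subgroups
\[
 G=G_0\ge G_1\ge\dots\ge G_k=1,\qquad |G_{i-1}:G_i|\le m .
\]
We are given a right transversal $T_i\ni1$ of $G_i$ in $G_{i-1}$ for each $i$. We
assume that we can multiply and invert elements of $G$, and test them for membership
in each $G_i$. \emph{Polynomial time} means polynomial in $k$, $m$, the cost of these
operations, and the size of any further input.

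Let $E$ be a central extension of $G$. For $a,b\in G$, the commutator of lifts of $a$
and $b$ does not depend on the lifts, and we denote it by $[a,b]\in E$. Likewise $G$
acts on $E$ by conjugation. We store a product of commutators as a list of pairs from
$G$, and we rewrite it with three identities that hold in every group:
\begin{gather}
 uv=v\,u^v,\label{E-move}\\
 [a,b]=[b^a,a^{-1}],\label{E-turn}\\
 [a,b][c,d]=[a\tilde c^{-1},b]^{\tilde c}\,[\tilde c,bd],
   \qquad\text{where }\tilde c=bcb^{-1}.\label{E-slide}
\end{gather}
For \eqref{E-slide}, note that the two factors on the right are
$a^{-1}a^bc^{-1}\tilde c$ and $\tilde c^{-1}c^d$. Applying these identities requires
only operations in $G$. Repeated use of \eqref{E-slide} rewrites
$[a_{i+1},b_{i+1}]\cdots[a_j,b_j]$ as a product of equally many commutators, the
last of which is
\begin{equation}\label{E-last}
 [Ba_jB^{-1},\,Bb_j],\qquad\text{where }B=b_{i+1}\cdots b_{j-1}.
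\end{equation}

The description of the multiplier by relations among commutators is due to Miller
\cite{Mil}. Identity \eqref{E-slide} is a handle slide on a surface. Livingston
\cite{Liv} and Dunfield and Thurston \cite{DT} classified maps from surfaces up to
stabilisation, and the latter remove a handle by applying the pigeonhole principle
to the elements of $G$. We apply it to one coset space at a time, which replaces
$|G|$ by a polynomial bound.

\begin{Lem}\label{L-down}
Consider a product of $n$ commutators of elements of $G_{l-1}$. In polynomial time,
it can be rewritten as a product of at most $n$ commutators of elements of $G_l$,
followed by at most $m^2+2m$ commutators of elements of $G_{l-1}$. The two products
are equal in every central extension of $G_{l-1}$.
\end{Lem}
\begin{proof}
Let $G_{l-1}$ act on the right cosets of $G_l$, which we call points. Given
consecutive commutators $[a_1,b_1],[a_2,b_2],\dots$, write $P_j=b_1\cdots b_j$ and
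$P_0=1$.

First take $m$ consecutive commutators and any point $\omega$. Then
$\omega P_i=\omega P_j$ for some $0\le i<j\le m$, so $b_{i+1}\cdots b_j$ has a fixed
point. By \eqref{E-last} and \eqref{E-turn}, we obtain a commutator whose first entry
has a fixed point. We move it, unchanged, to the left of the others by
\eqref{E-move}. If we start with $m^2+m$ commutators, we can do this $m^2+1$ times.

So suppose that $a_j$ fixes a point $\gamma_j$, for $1\le j\le m^2+1$. Put
$\mu_j=\gamma_jP_{j-1}^{-1}$. Two of the pairs $(\mu_j,\mu_jP_j)$ coincide. Hence
there are $i<j$ with $\mu_jP_i=\mu_jP_j$. Let $B=P_i^{-1}P_{j-1}$. The point
$\mu_jP_i$ is fixed by $Bb_j=P_i^{-1}P_j$. It is also fixed by $Ba_jB^{-1}$, since
$B$ sends it to $\gamma_j$. So the entries of \eqref{E-last} have a common fixed
point. Move this commutator to the left, and repeat the whole process on the others
until fewer than $m^2+m$ remain.

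Call a product of consecutive commutators a \emph{block} if all their entries fix a
common point. Each commutator set aside so far is a block. While there are more than
$m$ blocks, two of them fix the same point. Move the later one next to the earlier
one by \eqref{E-move}, and join them. The blocks in between are conjugated, so they
remain blocks.

We now have at most $m$ blocks. A block fixing the point $G_lt$ has the form $W^t$,
where $W$ is a product of commutators of elements of $G_l$. Write $W^t=W[W,t]$. The
last factor is a single commutator, determined by $t$ and the image of $W$ in $G_l$.
Move these extra commutators to the right by \eqref{E-move}. This conjugates them and
leaves the products $W$ unchanged.
\end{proof}

Commutators of elements of $G_k=1$ are trivial in every central extension. So
repeated use of the lemma gives:

\begin{Prop}\label{P-genus}
Put $K=k(m^2+2m)$. Any product of commutators of elements of $G_i$ can be rewritten
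in polynomial time as a product of at most $K$ such commutators, with the same value
in every central extension of $G_i$.\qed
\end{Prop}

\section{Central extensions and the Schur multiplier}\label{S-cent}
Let $X_i$ be a set of symbols for the nontrivial elements of $T_{i+1},\dots,T_k$. We
allow $X_0$ to contain further symbols, standing for given elements of $G$. Let
$\mathcal F_i$ be the free group on $X_i$, and let $R_i$ be the kernel of
$\mathcal F_i\to G_i$. Then
\[
 E_i=\mathcal F_i/[R_i,\mathcal F_i]\quad
 \text{is a central extension of $G_i$ by}\quad Z_i=R_i/[R_i,\mathcal F_i],
\]
and inclusion induces a homomorphism $E_i\to E_{i-1}$. Each $g\in G$ has a normal
form $\sigma(g)=t_k\cdots t_1$ with $t_j\in T_j$. This is a word of length at most
$k$, and it lies in $\mathcal F_i$ if $g\in G_i$.

Long words are stored as \emph{straight-line programs}. Such a program is a list of
words, each of which is a letter $x^{\pm1}$ or the concatenation of two earlier
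words. We write $|u|$ for the length of the word $u$, which may be exponential in the
size of its program.

\subsection{Compression}
\begin{Lem}\label{L-comp}
Given a straight-line program for $v\in\mathcal F_i$, we can find in polynomial time
a word $v'$ equal to $v$ in $E_i$, with $|v'|\le|v|+4kK$. We also obtain a
straight-line program for $v'$ of size $O(|X_0|\log(2+|v|)+kK)$.
\end{Lem}
\begin{proof}
We put each word of the program, in turn, into the form
\begin{equation}\label{E-form}
 \prod_{x\in X_i}x^{e_x}\cdot\prod_{j=1}^K[\sigma(a_j),\sigma(b_j)],
 \qquad a_j,b_j\in G_i,
\end{equation}
where $e_x$ is the exponent sum of $x$, written in binary.

To multiply two such forms, use \eqref{E-move} to put all the commutators on the
right. Then bring the two powers of each $x$ together, using $yx^e=x^ey[y,x^e]$ and
moving the new commutator to the right. The images in $G$ needed here are found by
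repeated squaring. We now have at most $2K+|X_i|$ commutators, and
Proposition~\ref{P-genus} reduces their number to $K$.

Take $v'$ to be the form \eqref{E-form} of $v$. Both bounds follow from
$\sum_x|e_x|\le|v|$.
\end{proof}

\subsection{Rewriting}
For $t\in T_i$ and $x\in X_{i-1}$, write $tx=ht'$ in $G$, with $h\in G_i$ and
$t'\in T_i$. The words
\[
 r_{t,x}=t\,x\,t'^{-1}\sigma(h)^{-1}
\]
are the \emph{relators of level $i$}. Let $A_{i-1}$ be the free abelian group with a
basis vector $\mathbf e_r$ for each relator $r=r_{t,x}$ of level at least $i$. Define
$\pi_{i-1}:A_{i-1}\to Z_{i-1}$ by $\mathbf e_r\mapsto r$.

We rewrite a word $u\in\mathcal F_{i-1}$ by the Reidemeister--Schreier method,
starting in a state $t\in T_i$. In the notation above, reading $x$ in state $t$
outputs $\mathbf e_{r_{t,x}}$ and $\sigma(h)$, and moves to state $t'$. Reading
$x^{-1}$ in state $t'$ outputs $-\mathbf e_{r_{t,x}}$ and $\sigma(h)^{-1}$, and moves
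to state $t$. Let $\alpha(t,u)\in A_{i-1}$ be the sum of the vectors produced, and
let $v(t,u)\in\mathcal F_i$ be the product of the words. Both are unchanged by free
reduction of $u$.

If $u\in R_{i-1}$, the final state is $t$ and $v(t,u)\in R_i$. Since $u$ is central
in $E_{i-1}$, we then have
\begin{equation}\label{E-RS}
 u=tut^{-1}=\pi_{i-1}(\alpha(t,u))\;v(t,u)\qquad\text{in }E_{i-1}.
\end{equation}
The same rewriting shows, by induction, that the relators of level at least $i$
generate $R_{i-1}$ as a normal subgroup.

Given a straight-line program for $u$, we can rewrite each of its words from each of
the at most $m$ states. This gives $\alpha(t,u)$ and a straight-line program for
$v(t,u)$ in polynomial time. Moreover $|v(t,u)|\le k|u|$, and the entries of
$\alpha(t,u)$ are at most $|u|$ in absolute value.

\begin{Prop}\label{P-eval}
Given a straight-line program for $u\in R_i$, we can compute in polynomial time a
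vector $\lambda_i(u)\in A_i$ with $\pi_i(\lambda_i(u))=u$ in $Z_i$.
\end{Prop}
\begin{proof}
Put $u_i=u$. For $j=i+1,\dots,k$, let $u_j$ be the result of applying
Lemma~\ref{L-comp} to $v(1,u_{j-1})$. Then $u_k$ is empty. By \eqref{E-RS}, we can
take $\lambda_i(u)=\sum_j\alpha(1,u_{j-1})$.

Since $|u_j|\le k|u_{j-1}|+4kK$, we have
$\log(2+|u_j|)\le\log(2+|u|)+O(k\log(2km))$. By Lemma~\ref{L-comp}, the programs for
all the $u_j$ therefore satisfy a single polynomial bound. So do the running times of
the rounds.
\end{proof}

\subsection{The multiplier}
By Proposition~\ref{P-eval}, each $\pi_i$ is onto. It remains to find its kernel
$\Lambda_i$. Clearly $\Lambda_k=0$.

\begin{Prop}\label{P-ker}
The group $\Lambda_{i-1}$ is generated by $\Lambda_i$ and the vectors
\[
 \alpha(t,r)+\lambda_i(v(t,r))-\mathbf e_r,
\]
where $t\in T_i$ and $r$ is a relator of level at least $i$.
\end{Prop}
\begin{proof}
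Let $\Lambda$ be the group so generated. By \eqref{E-RS}, we have
$\Lambda\le\Lambda_{i-1}$. For the converse, define
\[
 \psi:R_{i-1}\to A_{i-1}/\Lambda,\qquad
 \psi(u)=\alpha(1,u)+\lambda_i(v(1,u)).
\]
Modulo $\Lambda_i$, the map $\lambda_i$ is the natural homomorphism $R_i\to Z_i$. So
$\psi$ is a homomorphism.

Let $r$ be a relator of level at least $i$ and let $f\in\mathcal F_{i-1}$. Suppose
that reading $f$ leads from state $1$ to state $t$. Then
\[
 \alpha(1,frf^{-1})=\alpha(t,r),\qquad
 v(1,frf^{-1})=v(1,f)\,v(t,r)\,v(1,f)^{-1}.
\]
Hence $\psi(frf^{-1})=\mathbf e_r+\Lambda$ for every $f$. These conjugates generate
$R_{i-1}$, so $\psi$ is invariant under conjugation and factors through $Z_{i-1}$.
Its composite with $\pi_{i-1}$ is the quotient map $A_{i-1}\to A_{i-1}/\Lambda$.
Therefore $\Lambda_{i-1}\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-schur}]
For a permutation group of degree $n$, take the chain of point stabilisers, so that
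$k,m\le n$. For a group of unitriangular matrices, intersect with a central series of
the full unitriangular group whose factors have order $p$. Then $k\le ed^2$ and
$m\le p$. In both cases, sifting \cite{FHL} finds the transversals in polynomial
time, as straight-line programs in the given generators $Y$. Include $Y$ in $X_0$.

Propositions~\ref{P-eval} and~\ref{P-ker} give polynomially many generators for
$\Lambda_0$, with entries of polynomial bit length. The Smith normal form algorithm
\cite{KB} now decomposes $Z_0\cong A_0/\Lambda_0$ into cyclic factors. By
Proposition~\ref{P-eval}, we can find the coordinates of any element of $R_0$ in this
decomposition.

By Schur's theorem \cite[V.23.5]{Hup}, the torsion subgroup of $Z_0$ is the multiplier
of $G$, and $E_0/C$ is a covering group for any complement $C$ to that subgroup in
$Z_0$. We store its elements as pairs $(z,g)$, standing for $z\sigma(g)$. To multiply
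them, we evaluate $\sigma(g)\sigma(h)\sigma(gh)^{-1}$ in $Z_0/C$.

Finally, let $\langle Y\mid S\rangle=\mathcal F/R$ be a presentation of $G$. Suppose
that each $s\in S$ is given a tail $z_s$ in a finitely generated abelian group $Z$.
The straight-line programs for the transversals define a retraction
$\mathcal F_0\to\mathcal F$ compatible with the maps to $G$. So $R/[R,\mathcal F]$
embeds in $Z_0$, as the subgroup generated by $S$. The tails define a central
extension of $G$ by $Z$ exactly when $s\mapsto z_s$ extends to a homomorphism on this
subgroup. Integer linear algebra decides this and evaluates the homomorphism. To
multiply, apply it to the image of $\sigma(g)\sigma(h)\sigma(gh)^{-1}$ under the
retraction.
\end{proof}

\section{The remaining case}\label{S-open}
When $p$ is fixed, Theorem~\ref{T-main} gives only a quasipolynomial bound. A maximal
abelian normal subgroup $A$ of a finite $p$-group $P$ is self-centralising, so $P/A$
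acts faithfully on $A$ and can be handled with matrices. What is needed for the
general case is therefore a version of Proposition~\ref{P-eval} for extensions with
nontrivial action. The method of Section~\ref{S-comm} does not supply one, because a
commutator then depends on the lifts of its entries.

The algorithms have not been implemented, and we have made no attempt to minimise the
exponents.

\end{document}
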